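\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cla}[te]{Claim}
\newtheorem{ex}[te]{Example}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\o{\omega}
\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\S{{\mathbb S}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\D{{\mathcal D}}
\def\O{{\mathcal O}}
\def\la{\langle}
\def\ra{\rangle}
\def\res{\!\upharpoonright\!}
\def\cc{{}^\frown}
\def\Fin{\mathop{\rm Fin}\nolimits}
\def\dom{\mathop{\rm dom}\nolimits}
\def\ran{\mathop{\rm ran}\nolimits}
\def\lev{\mathop{\rm lev}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\newcommand{\bv}[1]{\|#1\|}
\begin{document}
\begin{center}
{\large\bf FORCING WITH COPIES OF RANDOM STRUCTURES\\[1mm] AND OF THE RATIONAL LINE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
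\end{center}

\begin{abstract}
\noindent
Let $\P(X)$ be the poset of copies of a structure $X$, let $\B_X$ be its Boolean completion, and let $R_k$ be the random complete graph with $k\geq2$ edge colors. We prove in ZFC that every automorphism of $\B_{R_k}$ is induced by maps of vertices on a dense set of copies. The same holds for every isomorphism of $\B_{R_k}$ onto $\B_X$, where $X$ is a countable structure in a finite binary language which contains its lexicographic square. If such an $X$ is ultrahomogeneous, it follows that $\P(X)$ is forcing equivalent to $\P(R_k)$ iff $X$ is a random structure with exactly $k$ types of ordered pairs. We also show that the forcing equivalence of $\P(\Q)$ and $\S\ast(P(\o)/\Fin)^+$, where $\S$ is the Sacks forcing, is independent of ZFC.
\end{abstract}

\section{Introduction}\label{S1}
For a relational structure $X$ let $\P(X)$ be the set of its subsets isomorphic to $X$, ordered by inclusion. Kurili\'c \cite{K1} proposed to classify structures according to the generic extensions produced by these posets. This amounts to comparing their Boolean completions $\B_X$ (see \cite{KT2}), and we write $\P(X)\equiv\P(Y)$ iff $\B_X\cong\B_Y$.

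The classification can be very coarse. Under CH all countably infinite scattered linear orders fall into one class \cite{K2}. For the infinite countable ordinals ${\mathfrak h}=\o_1$ suffices, although some of them are inequivalent in other models \cite{K3}. For the rational line and the Rado graph the following is known.

\begin{te}\rm\label{Tknown}
(a) (Kurili\'c and Todor\v cevi\'c \cite{KT1}) If $L$ is a countable non-scattered linear order, then $\P(L)\equiv\S\ast\pi$, where $\S$ is the Sacks forcing and $\pi$ is forced to be $\sigma$-closed. Under CH, and also under PFA, $\pi$ can be taken to be $(P(\o)/\Fin)^+$ of the Sacks extension.

(b) (Guzm\'an and Todor\v cevi\'c \cite{GT}, improving \cite{KT2}) The poset of copies of the Rado graph is equivalent to $\S\ast\pi$, where $\pi$ is $\o$-distributive but not equivalent to a $\sigma$-closed forcing.
\end{te}

This leaves two questions. How much of the Rado graph can be recovered from its forcing? Is the description in (a) valid in ZFC? We address both.

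Let $R_k$ be the random complete graph with $k\geq2$ edge colors, so that $R_2$ is the Rado graph. In Section \ref{S3} we find a relation on $\B_{R_k}$ which is defined from the edges, but is locally preserved by all Boolean isomorphisms. In Section \ref{S4} we prove the main result: {\it if a binary structure $X$ contains its lexicographic square, then each isomorphism of $\B_{R_k}$ onto $\B_X$ is locally induced by a map of vertices}. For quotients of $P(\o)$ conclusions of this kind are usually derived from forcing axioms (see \cite{Far}). Ours concerns the completions and holds in ZFC, in particular under CH. In Section \ref{S5} we determine all such ultrahomogeneous $X$ with $\P(X)\equiv\P(R_k)$. For $k=2$ they are, up to interdefinability, the Rado graph and the random tournament, and different values of $k$ give different forcings.

In Section \ref{S6} we construct an amoeba forcing. In Section \ref{S7} we iterate it and obtain a model in which $\S\ast(P(\o)/\Fin)^+$ preserves cardinals while $\P(\Q)$ collapses the continuum. So the second question has a negative answer.

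\section{Preliminaries}\label{S2}
We identify structures with their domains. A subset of $X$ is {\it positive} iff it contains a copy of $X$, and {\it small} otherwise. If the small sets form an ideal ${\mathcal I}_X$, then $\B_X$ is the completion of $P(X)/{\mathcal I}_X$, and $\bv A\in\B_X$ denotes the class of $A\subset X$. An embedding $t:A\to X$ induces an isomorphism between the relative algebras $\B_X|\bv A$ and $\B_X|\bv{t[A]}$.

By a {\it binary structure} we mean a countably infinite set $X$ with finitely many irreflexive binary relations. Let $c(u,v)$ be the quantifier-free type of the pair $\la u,v\ra$, and let $\Sigma_X=\{c(u,v):u\neq v\}$. This finite set carries the involution $c(u,v)^*=c(v,u)$. We fix an enumeration $X=\{x_n:n\in\o\}$ and put $X_n=\{x_i:i<n\}$. The {\it $n$-orbits} are the classes of elements of $X\setminus X_n$ having the same quantifier-free type over $X_n$.

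A binary structure $X$ is {\it self-similar} iff $|\Sigma_X|\geq2$ and $X$ contains its lexicographic square. The latter means that there are disjoint copies $F_x\in\P(X)$, $x\in X$, called {\it blocks}, such that $c(u,v)=c(x,y)$ whenever $u\in F_x$, $v\in F_y$ and $x\neq y$. Then each positive set contains a system of blocks, and each transversal of the blocks is a copy of $X$. An ultrahomogeneous binary structure with $|\Sigma_X|\geq2$ is self-similar iff its age is closed under substitution of structures for points.

\begin{fac}\rm\label{Fself}
Let $X$ be self-similar.

(a) The small sets form an ideal containing the finite sets.

(b) In each positive set $A$ we can recursively choose a copy $\{a_n:n\in\o\}$ so that $a_n$ avoids any small set prescribed after the choice of $a_0,\dots,a_{n-1}$. In particular, each function on $A$ is constant or one-to-one on some copy.

(c) If $O_n$ is an $n$-orbit for each $n\in\o$, then $\bigwedge_n\bv{O_n}=0$.
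\end{fac}
\dok
(a) If $A\cup B$ contains a system of blocks, then $A$ contains a block or $B$ contains a transversal.

(b) Take blocks in $A$ and choose $a_n\in F_{x_n}$.

(c) Suppose that $0<\bv A\leq\bv{O_n}$ for all $n$, and take blocks in $A$. For each $u$ the function $c(u,\cdot)$ is constant on $A$ outside a small set. Hence $c(x,y)$, for $x\neq y$, does not depend on $y$. Being equal to $c(y,x)^*$, it does not depend on $x$ either. So $|\Sigma_X|=1$, a contradiction.
\kdok

A binary structure $X$ with $|\Sigma_X|\geq2$ is {\it random} iff each $f:W\to\Sigma_X$, where $W\subset X$ is finite, is {\it realized} by some $u\in X\setminus W$, that is, $c(w,u)=f(w)$ for all $w\in W$. Random structures are ultrahomogeneous and self-similar. The structure $R_k$ is the random structure whose types are the colors $0,\dots,k-1$, with the trivial involution. For the random tournament the next fact is proved in \cite{KT3}.

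\begin{fac}\rm\label{Frandom}
If $X$ is random and $|\Sigma_X|=k$, then $\P(X)\cong\P(R_k)$.
\end{fac}
\dok
For $m<n$ give the edge $\{x_m,x_n\}$ the color $c(x_m,x_n)$. A set $A$ is a copy of $X$ iff each $f:W\to\Sigma_X$, with $W\subset A$ finite, has infinitely many realizations in $A$. The same condition says that the colored graph on $A$ is isomorphic to $R_k$.
\kdok

A {\it strong subtree} of $k^{<\o}$ of height $n\leq\o$ is the range of a map $e:k^{<n}\to k^{<\o}$ such that $|e(s)|$ depends only on $|s|$ and $e(s\cc i)\supset e(s)\cc i$. The following theorems can be found in \cite{Tod}.

\begin{fac}\rm\label{Framsey}
(a) (Halpern and L\"auchli) For each finite coloring of $\bigcup_n(2^n)^m$ there are infinite strong subtrees $U_j\subset2^{<\o}$, $j<m$, with the same levels, such that all tuples in $\prod_jU_j$ consisting of nodes of equal length have the same color.

(b) (Milliken) For each finite coloring of the strong subtrees of $k^{<\o}$ of height 3 there is an infinite strong subtree inside which the coloring is constant.

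(c) (Galvin) Each finite coloring of $[\Q]^2$ takes at most two values on some copy of $\Q$.
\end{fac}

\section{Linked elements of $\B_{R_k}$}\label{S3}
In Sections \ref{S3}--\ref{S5} we fix $k\geq2$ and write $R=R_k$ and $\B=\B_R$. A finite family $\la C_i:i\in I\ra$ of disjoint subsets of $R$ is {\it linked} iff each $f:W\to k$, where $W\subset\bigcup_iC_i$ is finite, is realized in every $C_i$. A {\it refinement} of it is a linked family $\la C_i':i\in I\ra$ with $C_i'\subset C_i$. Elements $b_0,b_1\in\B$ are {\it linked} iff there is a linked pair $\la C_0,C_1\ra$ with $\bv{C_0}\leq b_0$ and $\bv{C_1}\leq b_1$.

This section is devoted to the following theorem, which is proved after two lemmas.

\begin{te}\rm\label{Tinv}
Let $\Phi:\B|a\to\B|a'$ be an isomorphism. Then there are densely many $d\leq a$ such that $\Phi$ maps each linked pair of elements below $d$ to a linked pair.
\end{te}

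In a linked family the realizations of a given $f$ in a given member form a copy of $R$. Hence the following operations produce linked families:

(L1) removing a small set from each member;

(L2) fixing a finite $W\subset\bigcup_iC_i$ and maps $f_i:W\to k$, and replacing each $C_i$ by the set of realizations of $f_i$ in $C_i$;

(L3) splitting a member into a prescribed finite number of suitable parts, obtained by distributing the realizations recursively.

\noindent
By (L3), unlinked elements of $\B$ are disjoint. The use of parallel copies in the next lemma comes from \cite{KT2}.

\begin{lem}\rm\label{Lrep}
Let $\la C_0,\dots,C_m\ra$ be linked. There is a copy $C\subset C_0$ such that for each linked family $\la E_0,\dots,E_r\ra$ of subsets of $C$ there are $E_0'\subset E_0$ and $C_i'\subset C_i$ for which $\la E_0',E_1,\dots,E_r,C_1',\dots,C_m'\ra$ is linked.

In particular, if $D$ is dense and open below $\bv{C_0}$, then there is a refinement with $\bv{C_0'}\in D$.
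\end{lem}
\dok
Recursively choose distinct points $h_i(u)\in C_i$, for $i\leq m$ and $u\in R$, such that $c(h_i(u),h_l(v))=c(u,v)$ whenever $u\neq v$. Let $C=h_0[R]$. Given the family, split $E_0$ by (L3) into $E_0',H_1,\dots,H_m$ and put $C_i'=h_i[h_0^{-1}[H_i]]$. Moving the sets $H_i$ to the sets $C_i'$ changes no colors, so the new family is linked. For the last assertion take $r=0$.
\kdok

Next we describe a {\it fusion} starting from a linked family $\la C_{i,\emptyset}:i\in I\ra$. At stage $n$ we have a linked family $\la C_{i,s}:i\in I,\ s\in k^n\ra$. We choose, in any way we wish, a linked family of sets $C'_{i,s\cc e}\subset C_{i,s}$, indexed by $I\times k^{n+1}$. Then we pick $w_{i,s}\in C'_{i,s\cc0}$ and put
$$
C_{i,s\cc e}=\{u\in C'_{i,s\cc e}:c(w_{l,t},u)=e\mbox{ for all }l\in I\mbox{ and }t\in k^n\}.
$$
This family is linked by (L2). At the end we have
\begin{equation}\label{Etree}
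s\subset t\Rightarrow w_{i,t}\in C_{i,s},\qquad |s|<|t|\Rightarrow c(w_{i,s},w_{l,t})=t(|s|).
\end{equation}
Let $\lev(w_{i,s})=|s|$. Each tree $\{w_{i,s}:s\in k^{<\o}\}$ contains a copy of $R$ on which $\lev$ is one-to-one: if $R=\{r_n:n\in\o\}$, send $r_n$ to the point with $s=\la c(r_j,r_n):j<n\ra$. When $|I|=1$ we omit the index $i$. The tree is then almost contained in $\bigcup_{s\in k^n}C_s$ for each $n$, so
\begin{equation}\label{Efus}\textstyle
\bigwedge_n\bigvee_{s\in k^n}\bv{C_s}>0.
\end{equation}
For trees of unlinked elements the opposite happens.

\begin{lem}\rm\label{Lnofus}
Let $b_s\in\B$, $s\in k^{<\o}$. Suppose that for each $s$ the elements $b_{s\cc e}$, $e<k$, are below $b_s$ and pairwise unlinked, and that $\bigwedge_nb_{y\upharpoonright n}=0$ for each $y\in k^\o$. Then $\bigwedge_n\bigvee_{s\in k^n}b_s=0$.
\end{lem}
\dok
Otherwise we start a fusion from a copy below this element. By Lemma \ref{Lrep} we can arrange that each $\bv{C_s}$, $s\in k^n$, is below some $b_t$, $t\in k^n$. Distinct nodes of length $n$ carry unlinked elements $b_t$, so a single $t_n$ serves for all $s\in k^n$. Since unlinked elements are disjoint, $t_n\subset t_{n+1}$. By (\ref{Efus}) we have $\bigwedge_nb_{t_n}>0$, a contradiction.
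\kdok

\noindent{\bf Proof of Theorem \ref{Tinv}.}
Suppose that there is no such nonzero $d$ below some nonzero $d_0\leq a$. By (L1), each copy $C$ with $\bv C\leq d_0$ contains a linked pair $\la E_0,E_1\ra$ such that $\Phi\bv{E_0}$ and $\Phi\bv{E_1}$ are unlinked. So, by Lemma \ref{Lrep}, any member of a linked family below $d_0$ can be replaced by two subsets with unlinked images, at the cost of shrinking the other members.

Doing this finitely many times at each stage, we obtain a fusion below $d_0$ in which, for each $s$, the elements $\Phi\bv{C_{s\cc e}}$, $e<k$, are pairwise unlinked. We also arrange that $\bv{C_s}$ is below the class of an $|s|$-orbit of $R$. By Fact \ref{Fself}(c), Lemma \ref{Lnofus} applies to $b_s=\Phi\bv{C_s}$. Since $\Phi$ preserves all meets and joins, this contradicts (\ref{Efus}).
\kdok

\section{Isomorphisms of $\B_{R_k}$}\label{S4}
An isomorphism $\Phi:\B_R\to\B_X$ is {\it trivial on} $C\in\P(R)$ iff there is an injection $\rho:C\to X$ such that $\Phi\bv Y=\bv{\rho[Y]}$ for all $Y\subset C$. The main result of the paper reads as follows.

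\begin{te}\rm\label{Tmain}
Let $X$ be a self-similar structure and $\Phi:\B_{R_k}\to\B_X$ an isomorphism. Then each copy of $R_k$ contains a copy on which $\Phi$ is trivial. In particular, this holds for each automorphism of $\B_{R_k}$.
\end{te}

The proof occupies the rest of the section. We regard $X$ and $R$ as disjoint sets and identify $\B_X$ with $\B$ by means of $\Phi$. Linking always refers to $R$, and orbits refer to $X$. Towards a contradiction, we fix $C^*\in\P(R)$ such that $\Phi$ is trivial on no copy contained in $C^*$.

A {\it shift} is an embedding $t:A\to X$, where $A\subset X$, such that for each $u\in X$ we have $c(u,v)=c(u,t(v))$ for all but finitely many $v\in A$. Let
$$\Delta(v,v')=\{u\in X:c(v,u)\neq c(v',u)\}.$$
A shift $t$ is {\it invisible to} a set $C\subset R$ iff $\bv{\Delta(v,t(v))}\wedge\bv C=0$ for all $v\in\dom t$. Restrictions and compositions of shifts invisible to $C$ are again shifts invisible to $C$, because $\Delta(v,v'')\subset\Delta(v,v')\cup\Delta(v',v'')$.

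We first show that an invisible shift can destroy links. Infinitely many such shifts will then carry a fusion to a tree forbidden by Lemma \ref{Lnofus}.

\begin{lem}\rm\label{Lshift}
If $\la C_0,\dots,C_m\ra$ is linked and $C_0\subset C^*$, then there are a refinement $\la C_0',\dots,C_m'\ra$ and a shift $t$ such that

(a) $\bv{C_0'}\leq\bv{\dom t}$ and $\bv{\ran t}\leq\bv{C_0}$;

(b) $t$ is invisible to $C_i'$, for each $i\leq m$;

(c) $\bv{\ran t}$ and $\bv{C_i'}$ are unlinked, for $1\leq i\leq m$.
\end{lem}
\dok
Perform a fusion starting from the given family so that $\bv{C_{i,s}}\leq\bv{O_{i,s}}$, where $O_{i,s}$ is an $|s|$-orbit of $X$. These orbits decrease along branches. So, for $v\in X$, $i\leq m$ and $y\in k^\o$, we can define $f_v(i,y)$ to be the constant value of $c(v,\cdot)$ on $O_{i,y\upharpoonright n}$, for any $n$ with $v\in X_n$.

Let $Y_0\subset\{w_{0,s}:s\in k^{<\o}\}$ be a copy of $R$ on which $\lev$ is one-to-one. Take $A_0\in\P(X)$ with $\bv{A_0}\leq\bv{Y_0}$, and blocks $F_x\subset A_0$. By the pigeonhole principle there are distinct $v_n,v_n'\in F_{x_n}$ which lie in the same $n$-orbit and satisfy $f_{v_n}(i,y)=f_{v_n'}(i,y)$ for all $i\leq m$ and all $y$ vanishing on $[n,\o)$. Then $A_1=\{v_n:n\in\o\}$ is a copy of $X$, and $v_n\mapsto v_n'$ is a shift with range in $A_0\setminus A_1$.

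Choose $l_n>n$ with $v_n,v_n'\in X_{l_n}$ and let $J_n=[n,l_n)$. Then
\begin{equation}\label{Egap}
s\in k^{l_n}\mbox{ vanishes on }J_n\ \Rightarrow\ O_{i,s}\cap\Delta(v_n,v_n')=\emptyset .
\end{equation}
For $Y\subset Y_0$ let $Y^\sharp=\{v_n:J_n\cap\lev[Y]\neq\emptyset\}$.

\begin{cla}\rm
There is $Y\subset Y_0$ such that $\bv Y\wedge\bv{A_1\setminus Y^\sharp}>0$.
\end{cla}
\dok
Suppose not. Each $J_n$ meets only finitely many of the other intervals. By Fact \ref{Fself}(b) there is a copy $A_2\subset A_1$ such that the intervals $J_n$, $v_n\in A_2$, are pairwise disjoint. Define a finite-to-one partial map $\rho$ on $Y_0$ by $\rho(w)=v_n$ iff $v_n\in A_2$ and $\lev(w)\in J_n$. Since $Y^\sharp\cap A_2=\rho[Y]$, our assumption gives
$$\bv Y\wedge\bv{A_2}\leq\bv{\rho[Y]},\quad\mbox{for all }Y\subset Y_0.$$
Taking $Y=Y_0\setminus\dom\rho$ we see that $\bv{A_2}\leq\bv{\dom\rho}$. So there is a copy $Y_2\subset\dom\rho$ of $R$ with $\bv{Y_2}\leq\bv{A_2}$, on which $\rho$ is one-to-one.

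For $Y\subset Y_2$ we have $\bv Y\leq\bv{\rho[Y]}$. The same is true of $Y_2\setminus Y$, and hence $\bv Y=\bv{\rho[Y]}\wedge\bv{Y_2}$. Choose a positive $A_3\subset\rho[Y_2]$ with $\bv{A_3}\leq\bv{Y_2}$. Then $\bv Y=\bv{\rho[Y]}$ for all $Y\subset Y_2\cap\rho^{-1}[A_3]$. In particular this subset of $C^*$ is positive, and $\Phi$ is trivial on each copy contained in it. This contradicts the choice of $C^*$.
\kdok

Fix such a $Y$ and a copy $Y_1\subset Y$ with $\bv{Y_1}\leq\bv{A_1\setminus Y^\sharp}$. Let $t$ be the restriction of $v_n\mapsto v_n'$ to $A_1\setminus Y^\sharp$. Split $Y_1$ into a linked family $\la Z_0,\dots,Z_m\ra$. For $s\in k^{<\o}$ let $\bar s$ be obtained from $s$ by changing all entries at positions outside $\lev[Y_1]$ to $0$. Put
$$C_0'=Z_0,\qquad C_i'=\{w_{i,\bar s}:w_{0,s}\in Z_i\}\quad(1\leq i\leq m).$$
By (\ref{Etree}), the passage from the sets $Z_i$ to the sets $C_i'$ preserves colors. So we have a refinement, and (a) holds.

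(b) Let $v_n\in\dom t$. Then $c(v_n,u)=c(v_n',t(u))=c(v_n',u)$ for all but finitely many $u\in\dom t$, which settles the case $i=0$. Let $i\geq1$. Since $J_n\cap\lev[Y_1]=\emptyset$, the set $C_i'$ is almost covered by the sets $C_{i,s}$, where $s\in k^{l_n}$ vanishes on $J_n$. Now we apply (\ref{Egap}).

(c) We have $\bv{\ran t}\leq\bv{A_0\setminus A_1}\leq\bv{Y_0\setminus Y_1}$. So, if (c) fails, by (L1) there is a linked pair $\la H_0,H_1\ra$ with $H_0\subset Y_0\setminus Y_1$ and $H_1\subset C_i'$. For $w\in H_0$ we have $\lev(w)\notin\lev[Y_1]$, and thus $c(w,u)=0$ for all but finitely many $u\in H_1$. This is impossible in a linked pair.
\kdok

\noindent{\bf Proof of Theorem \ref{Tmain}.}
We perform a fusion starting from $C_\emptyset=C^*$. Along with it we construct shifts $\theta_s$ with domains $A_s$ and ranges $B_s$ such that for all $n\in\o$ and $s\in k^n$:

(i) $\bv{C_s}\leq\bv{A_s}$;

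(ii) $\theta_s$ is invisible to $C_{s'}$, for each $s'\in k^n$;

(iii) $A_s\cup B_s$ is contained in one $n$-orbit;

(iv) $B_{s\cc e}\subset B_s$, and the elements $\bv{B_{s\cc e}}$, $e<k$, are pairwise unlinked.

\noindent
Let $\theta_\emptyset$ be the identity of $X$, and suppose that level $n$ is constructed. For each $s\in k^n$ apply Theorem \ref{Tinv} to the isomorphism induced by $\theta_s^{-1}$. By Lemma \ref{Lrep} we can pass to a refinement $\la\tilde C_s:s\in k^n\ra$ such that $\theta_s$ maps unlinked pairs below $\bv{\tilde C_s}$ to unlinked pairs.

Split each $\tilde C_s$ into $k$ parts $C'_{s\cc e}$. Apply Lemma \ref{Lshift} successively for all $r\in k^{n+1}$, with $C_r'$ in the role of $C_0$, keeping the notation for the refinements. We obtain shifts $t_r$, invisible to all members of the final family, such that $\bv{C_r'}\leq\bv{\dom t_r}$ and $\bv{\ran t_r}\leq\bv{\tilde C_{r\upharpoonright n}}$. The elements $\bv{\ran t_r}$ are pairwise unlinked. Indeed, if $r$ is treated before $r'$, then $\bv{\ran t_{r'}}$ lies below the $r'$-th member of the refinement obtained for $r$.

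Refine once more so that $\bv{C_r'}\leq\bv{O_r}$, where $O_r$ is an $(n+1)$-orbit. For $r=s\cc e$ let $A_r$ be the set of all $v\in O_r$ such that $\theta_s(t_r(v))$ is defined and belongs to $O_r$, and let $\theta_r=(\theta_s\circ t_r)\res A_r$. The set $\ran t_r\setminus A_s$ is small and $\theta_s\circ t_r$ is a shift, so $A_r$ differs from $O_r\cap\dom t_r$ by a small set. Now we complete the stage of the fusion. Conditions (i)--(iii) hold at level $n+1$, and (iv) follows from the choice of $\tilde C_s$.

By (\ref{Efus}) there is $A\in\P(X)$ with $\bv A\leq\bigvee_{s\in k^n}\bv{C_s}$ for all $n$. By (i) and (ii), all the sets
$$\textstyle A\setminus\bigcup_{s\in k^l}A_s\quad\mbox{and}\quad A\cap\Delta(v,\theta_s(v)),\mbox{ where }v\in A_s,$$
are small. Using Fact \ref{Fself}(b), we choose a copy $\{a_n:n\in\o\}\subset A$ and points $b_n$ as follows. At step $n$ take $l\geq n$ with $b_0,\dots,b_{n-1}\in X_l$. Choose $a_n$ outside $\bigcup_{m<n}\Delta(a_m,b_m)$ and inside some $A_s$, $s\in k^l$, and let $b_n=\theta_s(a_n)$. For $m<n$ the choice of $a_n$ and (iii) give
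$$c(a_m,a_n)=c(b_m,a_n)=c(b_m,b_n).$$
Thus $B=\{b_n:n\in\o\}$ is a copy of $X$. It is almost contained in $\bigcup_{s\in k^n}B_s$ for each $n$, so $\bigwedge_n\bigvee_{s\in k^n}\bv{B_s}>0$. But by (iii), (iv) and Fact \ref{Fself}(c), the elements $\bv{B_s}$ satisfy the assumptions of Lemma \ref{Lnofus}. This contradiction proves the theorem.
\kdok

\section{Structures equivalent to $R_k$}\label{S5}
We now pass from the ideal of small sets to the structure itself.

\begin{te}\rm\label{Tclass}
Let $X$ be ultrahomogeneous and self-similar. Then $\P(X)\equiv\P(R_k)$ iff $X$ is random and $|\Sigma_X|=k$.
\end{te}

The main work is in the following lemma. Its first step is the usual application of Milliken's theorem to random structures (see \cite{LaSV}).

\begin{lem}\rm\label{Lclass}
If $X$ is ultrahomogeneous and self-similar and $\B_X\cong\B_{R_k}$, then $X$ is random and $|\Sigma_X|\leq k$.
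\end{lem}
\dok
By Theorem \ref{Tmain}, some copy of $R$ can be identified with a subset of $X$ so that its subsets are positive for $X$ iff they are positive for $R$. By (\ref{Etree}) we may assume that this set contains $k^{<\o}$ and that the color of $\{s,t\}$ is $t(|s|)$ whenever $|s|<|t|$. From now on $c$ denotes types in $X$. Let $<$ be the Kleene--Brouwer order: $s<t$ iff $s$ properly extends $t$, or $s$ is smaller at the first position where they differ.

We first arrange that there are $g,h:k\to\Sigma_X$ such that for $|s|<|t|$
\begin{equation}\label{Ecan}
s<t\Rightarrow c(s,t)=g(t(|s|)),\qquad t<s\Rightarrow c(t,s)=h(t(|s|)).
\end{equation}
Color the strong subtree given by $e:k^{<3}\to k^{<\o}$ by the function $\la p,q\ra\mapsto c(e(p),e(q))$, and pass to a subtree given by Fact \ref{Framsey}(b), identified with $k^{<\o}$. If $|s|<|t|$ and $s,t$ first differ at $j$, then $s=e(\la s(j)\ra)$ and $t=e(\la t(j),t(|s|)\ra)$ for some $e$. So $c(s,t)$ depends only on $s(j)$, $t(j)$ and $t(|s|)$.

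Let $\hat s$ be the word obtained from $s$ by replacing each letter $i$ with $1^i0^{k-i}i$ and appending $1^k$. If $s<t$, then $\hat s$ and $\hat t$ have the values $0$ and $1$ at their first difference. If $|s|<|t|$, then $\hat t(|\hat s|)=t(|s|)$. Renaming $\hat s$ as $s$ we obtain (\ref{Ecan}), and the description of the colors is unchanged.

Let $\Gamma=\ran g\cap\ran h$. For $\Lambda\subset\Sigma_X$, call a structure {\it $\Lambda$-ordered} iff it admits a linear order in which all increasing pairs have types in $\Lambda$.

\begin{cla}\rm\label{Cord}
(a) All finite $(\ran g)$-ordered and all finite $(\ran h)$-ordered structures embed in $X$.

(b) $X$ is $\Gamma$-ordered.
\end{cla}
\dok
(a) Extend $n$ distinct nodes of the same length to nodes whose lengths increase, or decrease, from left to right. The entry of each longer node at the length of each shorter one can be prescribed freely. Now apply (\ref{Ecan}).

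(b) The tree is positive, so it contains a copy $A$ of $X$ with at most one node on each level. Take blocks $F_x\subset A$. Each of them contains a copy of $R$ and therefore has infinitely many accumulation points in $k^\o$. Choose pairwise distinct accumulation points $y_x$ of the sets $F_x$, and let $x\prec x'$ iff $y_x$ lexicographically precedes $y_{x'}$. If $x\prec x'$, there are pairs $s<t$ in $F_x\times F_{x'}$ with $|s|<|t|$, and also such pairs with $|s|>|t|$. By (\ref{Ecan}), $c(x,x')\in\Gamma$.
\kdok

If $\Gamma=\Gamma^*$, then $\Sigma_X=\Gamma$ by (b). By (a) and ultrahomogeneity $X$ is random, and $|\Gamma|\leq k$, as required.

It remains to exclude the existence of $\gamma\in\Gamma\setminus\Gamma^*$. For such a $\gamma$, $c(x,x')=\gamma$ implies $x\prec x'$. If $c(x,x')\in\ran g\cup\ran h$, then (a) and ultrahomogeneity give $z$ with $c(x,z)=c(z,x')=\gamma$, and again $x\prec x'$. Consequently $x\prec x'$ iff $c(x,x')\in\Gamma$, and $\prec$ agrees with $<$ on pairs of nodes of different lengths. By (a) and ultrahomogeneity, $\prec$ is dense and without end points on each copy of $X$.

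Suppose that $|\Gamma|\geq2$ and fix $u$ in the copy $A$ from the proof of the claim. There are $v,v'\in A$ with $u\prec v\prec v'$ which extend the same node of length $|u|+1$. All nodes between them extend that node too, so $c(u,\cdot)$ is constant on the interval $(v,v')$ of $A$. But by (a) and the ultrahomogeneity of $A$ it takes every value from $\Gamma$ there.

Suppose that $|\Gamma|=1$. Then each subset of $X$ of the order type of $\Q$ is a copy of $X$. In the perfect tree of sequences vanishing at all odd positions we can find such a set consisting of nodes of distinct odd lengths: take three incomparable nodes, choose a long node of odd length above the middle one, and repeat above the other two. All pairs from this set have color $0$. So it is positive for $X$ and small for $R$, a contradiction.
\kdok

\noindent{\bf Proof of Theorem \ref{Tclass}.}
One implication is Fact \ref{Frandom}. Conversely, if $\B_X\cong\B_{R_k}$, then by Lemma \ref{Lclass} the structure $X$ is random and $j=|\Sigma_X|\leq k$. By Fact \ref{Frandom} we have $\B_{R_k}\cong\B_{R_j}$. The lemma, applied to $R_k$ and $j$, gives $k\leq j$.
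\kdok

\begin{ex}\rm
The Rado graph, the random oriented graph and the random irreflexive binary relation have 2, 3 and 4 types of pairs. So they are pairwise inequivalent in every model of ZFC. The rational line, the generic poset, the generic permutation and the ordered random graph are ultrahomogeneous and self-similar, but not random. Hence none of them is equivalent to any $R_k$.
\end{ex}

\section{An amoeba forcing for the binary tree}\label{S6}
Let $T$ be the tree $2^{<\o}$, regarded as a partial order. A nonempty set $A\subset T$ is {\it branching} iff each of its elements has two incomparable extensions in $A$. A subset of $T$ is positive iff it contains a branching set, iff it has infinite intersection with uncountably many branches. Thus the small sets form the trace of the ideal of countable sets. By a result of Hru\v s\'ak and Zapletal \cite[Proposition 3.5]{HZ},
\begin{equation}\label{EHZ}
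\P(T)\equiv\S\ast(P(\o)/\Fin)^+ .
\end{equation}
We define a forcing $\A$ which adds a generic branching set. It is a variant, with marked nodes, of the forcing with perfect trees of a fixed type which goes back to Louveau, Shelah and Veli\v ckovi\'c \cite{LoSV}.

A {\it row} is a nonempty set $F=\{t_0,\dots,t_{m-1}\}\subset T$, listed from left to right, of nodes of a common length $h(F)$. A {\it reservoir over} $F$ is a branching set $A$ such that each element of $A$ extends a node of $F$ and each node of $F$ has an extension in $A$. Let $A^\downarrow$ be the downward closure of $A$. For a row $E\subset A^\downarrow$ let $A|E$ be the set of elements of $A$ extending a node of $E$; this is a reservoir over $E$.

A {\it move} on $F$ is an instruction ``mark $i$'' or ``split $i$'', where $i<m$. A {\it step} from $F$ performing this move is a pair $\la v,F'\ra$. Here $v\supset t_i$ is called the {\it pivot}, and $F'$ is a row with $h(F')=|v|+1$. It consists of one extension of each $t_j$, $j\neq i$, together with one immediate successor of $v$ (for a mark) or both of them (for a split). The step is {\it in} $A$ iff $F'\subset A^\downarrow$ and, in the case of a mark, $v\in A$. If $A$ is a reservoir over $F$, then
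\begin{equation}\label{Epiv}
\mbox{the pivots of the steps in $A$ performing a given move form a branching set.}
\end{equation}
A row $E$ {\it prolongs} $F$ iff $|E|=|F|$ and each node of $F$ has an extension in $E$. Then each reservoir over $E$ is a reservoir over $F$, and the steps in it from $E$ and from $F$ are the same.

A {\it run} from $F$ is a sequence of consecutive steps, starting from $F$ and organized in rounds. A round which begins with a row of size $m$ marks $0,\dots,m-1$ and then splits $m-1,\dots,0$. The marked pivots of an infinite run from $F$ form a reservoir over $F$.

The conditions of $\A$ are the pairs $p=\la\sigma,A\ra$, where the {\it stem} $\sigma$ is a finite run from $\{\emptyset\}$ with last row $F_\sigma$, and $A$ is a reservoir over $F_\sigma$. Let $\Ext(p)$ be the set of finite runs extending $\sigma$ by steps in $A$, including $\sigma$ itself. We put $\la\tau,A'\ra\leq p$ iff $\tau\in\Ext(p)$ and $A'\subset A$. The extension is {\it pure} iff $\tau=\sigma$. For $\tau\in\Ext(p)$ let $p^\tau=\la\tau,A|F_\tau\ra$.

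A generic filter determines an infinite run. Let $M$ be its set of marked pivots, and let $\ell(0)<\ell(1)<\cdots$ be the lengths of all its pivots. The properties of $\A$ which we need are collected below and proved at the end of the section.

\begin{te}\rm\label{Tamoeba}
(a) $\A$ is proper and has the Laver property.

(b) If $D\in V$ is a dense open family of positive subsets of $T$, then $M$ is almost covered by finitely many members of $D$.

(c) Let $S\subset\o$ belong to the extension and satisfy $|S\cap\ell(n)|\leq2^n$ for all $n$. Then there is a sequence $\la\rho_n:n\in\o\ra\in V$ of partial functions from $\o$ to $T$ with the following property: if $C\in P(\o)\cap V$ and all the sets $\rho_n[C]$ are small, then $C\cap S$ is finite.
\end{te}

\begin{lem}\rm\label{Lfusion}
(a) Let $A$ be a reservoir over $F$. For each row $E\subset A^\downarrow$ let $\D_E$ be dense and open among the reservoirs over $E$ contained in $A$. Then there is an infinite run $\la\la v_n,E_{n+1}\ra:n\in\o\ra$ from $E_0=F$ whose set $A'$ of marked pivots satisfies $A'\subset A$ and $A'|E\in\D_E$ for all $n$ and all rows $E\subset E_n$. Each step in $A'$ above $F$ has the form $\la v_n,E\ra$, where $E\subset E_{n+1}$.

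(b) Let $p\in\A$, and for $\tau\in\Ext(p)$ let $\O_\tau$ be dense and open among the pure extensions of $p^\tau$. Then $p$ has a pure extension $q$ such that $q^\tau\in\O_\tau$ for all $\tau\in\Ext(q)$.
\end{lem}
\dok
(a) The part of a reservoir above a subrow can be shrunk without changing the rest. So, given $E_n$ and a reservoir over it, we shrink the latter finitely many times to get $A_n$ with $A_n|E\in\D_E$ for all rows $E\subset E_n$. Then we make the next step in $A_n$ and continue with $A_n|E_{n+1}$. At the end, $A'|E\subset A_n|E$ for $E\subset E_n$. The tree $(A')^\downarrow$ is generated by the rows $E_n$, which gives the last assertion.

(b) Let $\D_E$ consist of the reservoirs $A''$ such that $\la\tau,A''\ra\in\O_\tau$ for each of the finitely many $\tau\in\Ext(p)$ with $F_\tau=E$, and apply (a).
\kdok

\begin{lem}\rm\label{Lpigeon}
Let $A$ be a reservoir over $F$, and let the steps in $A$ from $F$ performing a given move be finitely colored. Then there is a reservoir $A'\subset A$ over $F$ in which all these steps have the same color.
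\end{lem}
\dok
Let $F=\{t_j:j<m\}$ and let the move concern $i$. For $j<m$ and $u\in T$ choose $a_j(u)\in A$ and $z_j(u)\in T$ such that
$$t_j\subset a_j(\emptyset),\qquad a_j(u)\subsetneq z_j(u),\qquad z_j(u)\cc e\subset a_j(u\cc e)\quad(e<2).$$
Treating $j=i$ first, we arrange that $|a_j(u)|>|z_i(u')|$ whenever $j\neq i$ and $|u|=|u'|$.

A tuple $\la u_j:j<m\ra$ of nodes of equal length determines a step. Its pivot $v$ is $a_i(u_i)$ for a mark and $z_i(u_i)$ for a split. Its row consists of the restrictions to $|v|+1$ of the nodes $a_j(u_j)$, $j\neq i$, and $a_i(u_i\cc e)$, $e<2$. Color each tuple by the color of its step, and take strong subtrees $U_j$ given by Fact \ref{Framsey}(a). Then $A'=\{a_j(u):j<m,\ u\in U_j\}$ is a reservoir over $F$. The splitting nodes of $(A')^\downarrow$ above $t_i$ are the nodes $z_i(u)$, $u\in U_i$. By the condition on lengths, each step in $A'$ performing the move is determined by a tuple from $\prod_jU_j$.
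\kdok

\begin{lem}\rm\label{Lpure}
Each sentence $\varphi$ of the forcing language is decided by a pure extension of any given condition.
\end{lem}
\dok
By Lemma \ref{Lfusion}(b) there is a pure extension $q$ such that $q^\tau$ decides $\varphi$ whenever one of its pure extensions does. Color $\tau\in\Ext(q)$ according to whether $q^\tau$ forces $\varphi$, forces $\neg\varphi$, or does neither. By Lemmas \ref{Lpigeon} and \ref{Lfusion}(b), $q$ has a pure extension $r$ such that, for each $\tau\in\Ext(r)$, all one-step extensions of $\tau$ in $\Ext(r)$ have the same color. If this is one of the first two colors, then $r^\tau$ decides $\varphi$, and so does $q^\tau$. Thus, if $q$ did not decide $\varphi$, all elements of $\Ext(r)$ would have the third color, and no extension of $r$ would decide $\varphi$.
\kdok

\noindent{\bf Proof of Theorem \ref{Tamoeba}.}
(a) Let $N$ be a countable elementary submodel of a large $H(\lambda)$, let $p\in\A\cap N$, and let $D_j$, $j\in\o$, list the dense open subsets of $\A$ in $N$. Let $\O_\tau$ be the set of pure extensions of $p^\tau$ which, for each $j\leq|\tau|$, either belong to $D_j$ or have no pure extension in $D_j$. Each $\O_\tau$ is in $N$, so each stage of the construction in Lemma \ref{Lfusion} can be carried out in $N$. We obtain $q\leq p$ such that each $q^\tau$ purely extends some $q_\tau\in\O_\tau\cap N$. If $r\leq q$ belongs to $D_j$ and has stem $\tau$ with $|\tau|\geq j$, then $r\leq q_\tau\in D_j\cap N$. So $q$ is $N$-generic.

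Now let $p=\la\sigma,A\ra$ force that $\dot f\in\o^\o$ is bounded by a given ground model function. Let $\D_E$ be the family of reservoirs $A''\subset A$ over $E$ such that $\la\tau,A''\ra$ decides $\dot f\res(h(E)+1)$ whenever $\tau\in\Ext(p)$ and $E$ prolongs $F_\tau$. It is dense by Lemma \ref{Lpure}. Take $A'$, $v_n$ and $E_n$ from Lemma \ref{Lfusion}(a), and let $q=\la\sigma,A'\ra$.

Fix $n$ and consider the conditions $\la\tau,A'|E\ra$, where $\tau\in\Ext(q)$ and $E\subset E_n$ prolongs $F_\tau$. They decide $\dot f(n)$. They are predense below $q$: given a sufficiently long stem, cut it just before the first step with a pivot $v_i$, $i\geq n$, and restrict the row of that step to $h(E_n)$. Each of them is determined by $E$ and by one, possibly empty, subset of each of $E_1,\dots,E_n$. So their number is at most $2^{(n+1)(n+|F_\sigma|)}$, which is eventually below $2^{n^3}$. This fixed bound gives the Laver property.

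(b) It is dense to have a condition $\la\sigma,A\ra$ with $A|\{t\}\in D$ for all $t\in F_\sigma$. Such a condition forces that $M\setminus A$ is finite.

(c) Let $p$ force that $\dot S$ is an infinite set as in the statement, with increasing enumeration $\la\dot m_j:j\in\o\ra$. If $j\geq2^n$, then $\dot m_j\geq\ell(n)$ is forced. Since the next pivot can always be arbitrarily long,
\begin{equation}\label{Eundec}
\mbox{no condition below $p$ with stem $\tau$ decides any $\dot m_j$ with $j\geq2^{|\tau|}$.}
\end{equation}
By (\ref{Eundec}) and Lemma \ref{Lfusion}(b) there is $q=\la\sigma,A\ra\leq p$ such that, for all $\tau\in\Ext(q)$ and $j\in\o$, the condition $q^\tau$ decides $\dot m_j$ whenever one of its pure extensions does.

Call $\la\tau,j\ra$ {\it critical} iff $j<2^{|\tau|+1}$ and $q^\tau$ does not decide $\dot m_j$. For such a pair let $\phi_{\tau,j}$ be the partial function on the steps $x$ with $\tau\cc x\in\Ext(q)$ given by: $\phi_{\tau,j}(x)=m$ iff $q^{\tau\cc x}\Vdash\dot m_j=m$.

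\begin{cla}\rm\label{Cpivot}
If $\la\tau,j\ra$ is critical, then each reservoir over $F_\tau$ contained in $A$ contains one in which steps with different pivots never have the same value of $\phi_{\tau,j}$.
\end{cla}
\dok
There is no reservoir $A''\subset A$ over $F_\tau$ on whose steps $\phi_{\tau,j}$ is total and constant, because $\la\tau,A''\ra$ would decide $\dot m_j$. So, by Lemma \ref{Lpigeon}, any finite set of values can be avoided by shrinking. For $E$ prolonging $F_\tau$ let $\D_E$ require that we avoid the finitely many values taken at steps with pivots shorter than $h(E)$. For other $E$ we require nothing. Apply Lemma \ref{Lfusion}(a). If $n<n'$, then a step in $A'$ with pivot $v_{n'}$ is a step in $A'|E$ for some $E\subset E_{n+1}$ prolonging $F_\tau$. So it does not repeat a value taken at a step with pivot $v_n$.
\kdok

By Lemma \ref{Lfusion}(b) there is a pure extension $r$ of $q$ such that the reservoir of $r^\tau$ has the property from the claim for all critical $\la\tau,j\ra$ with $\tau\in\Ext(r)$. For these pairs let $\rho_{\tau,j}$ send $\phi_{\tau,j}(x)$ to the pivot of $x$, where $\tau\cc x\in\Ext(r)$. We show that $r$ forces these countably many functions to be as required.

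Suppose that all the sets $\rho_{\tau,j}[C]$ are small, and let $r_1\leq r$ have stem $\sigma_1$. By (\ref{Epiv}), there is no pure extension of $r^\tau$ all of whose next steps are mapped into $C$ by $\phi_{\tau,j}$. So Lemmas \ref{Lpigeon} and \ref{Lfusion}(b) give a pure extension $r_2$ of $r_1$ such that no $\phi_{\tau,j}$ takes a value in $C$ at a step $x$ with $\tau,\tau\cc x\in\Ext(r_2)$.

Let $j\geq2^{|\sigma_1|}$ and let some $r_3\leq r_2$ force $\dot m_j=m$. By the choice of $q$ there is a shortest initial segment $\tau'\supset\sigma_1$ of the stem of $r_3$ such that $q^{\tau'}$ decides $\dot m_j$. By (\ref{Eundec}), $\tau'=\tau\cc x$, where $\tau\supset\sigma_1$ and $\la\tau,j\ra$ is critical. Hence $m=\phi_{\tau,j}(x)\notin C$. Thus $r_2$ forces that $C\cap\dot S$ is finite. Since $r_1$ was arbitrary, so does $r$.
\kdok

\section{Forcing with $\P(\Q)$}\label{S7}
Together with Theorem \ref{Tknown}(a), the next statement shows that the equivalence $\P(\Q)\equiv\S\ast(P(\o)/\Fin)^+$ is independent of ZFC.

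\begin{te}\rm\label{TQ}
If ZFC is consistent, then there is a model of ZFC in which ${\mathfrak h}=\o_1$, ${\mathfrak c}=\o_2$, and

(a) $\S\ast(P(\o)/\Fin)^+$ preserves all cardinals;

(b) $\P(L)$ collapses $\o_2$, for each countable non-scattered linear order $L$.
\end{te}

The difference between $\Q$ and $T$ enters through one lemma.

\begin{lem}\rm\label{Lgalvin}
If $\rho_n$, $n\in\o$, are partial functions from $\Q$ to $T$, then each copy of $\Q$ contains a copy $C$ such that all the sets $\rho_n[C]$ are small in $T$.
\end{lem}
\dok
First consider a single function $\rho$. By Fact \ref{Fself} we may assume that it is nowhere defined, constant, or total and one-to-one on the given copy. Only the last case needs an argument. Divide the pairs of nodes of $T$ into three kinds: comparable pairs, incomparable pairs whose left node is shorter, and the remaining ones. Each branching set contains all three kinds. By Fact \ref{Framsey}(c) there is a copy whose image contains at most two.

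Now choose, for $s\in2^{<\o}$, copies $C_s$ inside the given one and points $q_s\in C_s$ such that $\rho_{|s|}[C_s]$ is small, $C_{s\cc0}\subset C_s\cap(-\infty,q_s)$ and $C_{s\cc1}\subset C_s\cap(q_s,\infty)$. Then $C=\{q_s:s\in2^{<\o}\}$ is a copy of $\Q$, and it is almost contained in $\bigcup_{s\in2^n}C_s$ for each $n$.
\kdok

The use of the Laver property below follows Miller \cite{Mil} and Shelah and Spinas \cite{SS}.

\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{TQ}.}
Over a model of CH iterate $\A$ with countable supports for $\o_2$ steps. Let $V_\alpha$ be the intermediate models and $W=V_{\o_2}$. We use the following standard facts about such iterations (see \cite{BJ,BS}). Cardinals are preserved, CH holds in $V_\alpha$ for $\alpha<\o_2$, and ${\mathfrak c}=\o_2$ in $W$. No new reals appear at limit stages of uncountable cofinality. For each set of reals $D\in W$ we have $D\cap V_\alpha\in V_\alpha$ for an $\o_1$-club of $\alpha<\o_2$. Finally, by Theorem \ref{Tamoeba}(a), $W$ has the Laver property over each $V_\alpha$. Note also that positivity of a subset of $T$ is analytic, and hence absolute.

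(a) By (\ref{EHZ}) we may force over $W$ with the positive subsets of $T$. This forcing is proper and has size $\o_2$, so only $\o_2$ has to be considered. Let $A\Vdash\dot f:\o_1\to\o_2$ and let $e:T\to A$ be an embedding. For $\xi<\o_1$ let $D_\xi$ be the dense open family of positive sets $C$ such that $e[C]$ decides $\dot f(\xi)$. There is $\alpha<\o_2$ such that each $D_\xi\cap V_\alpha$ belongs to $V_\alpha$ and is dense there. Let $M$ be the branching set added at stage $\alpha$. By Theorem \ref{Tamoeba}(b), the condition $e[M]\subset A$ leaves only finitely many possibilities for each $\dot f(\xi)$. So it forces that $\dot f$ is bounded.

(b) The copies of $L$ and the copies of $\Q$ are both dense among the non-scattered subsets of $L$. So it suffices to consider $\Q$, whose domain we identify with $\o$. Let $H$ be $\P(\Q)$-generic over $W$ and suppose that $\o_2$ is preserved. By Theorem \ref{Tknown}(a), $\o_1$ is preserved as well.

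By Lemma \ref{Lgalvin}, for each sequence $\bar\rho=\la\rho_n:n\in\o\ra\in W$ there is $C_{\bar\rho}\in H$ such that all the sets $\rho_n[C_{\bar\rho}]$ are small. Each $V_\beta$, $\beta<\o_2$, contains only $\aleph_1$ such sequences. Closing off in $W[H]$, we find $\alpha<\o_2$ of cofinality $\o_1$ such that $C_{\bar\rho}\in V_\alpha$ for all $\bar\rho\in V_\alpha$.

Let $\ell\in V_{\alpha+1}$ be the function added at stage $\alpha$. By Fact \ref{Fself}(b) and genericity, there is $B\in H$ which is disjoint from $\ell(0)$ and has at most one point in each interval $[\ell(n),\ell(n+1))$. Since $B\in W$, the Laver property gives a sequence $\la S_n:n\in\o\ra\in V_{\alpha+1}$ such that
$$B\cap[\ell(n),\ell(n+1))\subset S_n\subset[\ell(n),\ell(n+1))\quad\mbox{and}\quad|S_n|\leq2^n.$$
Apply Theorem \ref{Tamoeba}(c) over $V_\alpha$ to the set $S=\bigcup_nS_n$, and let $\bar\rho\in V_\alpha$ be the resulting sequence. Since $C_{\bar\rho}\in V_\alpha$, the set $C_{\bar\rho}\cap S$ is finite. But $B\subset S$, and both $B$ and $C_{\bar\rho}$ belong to the filter $H$. This is a contradiction.

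Finally, the analogue of Lemma \ref{Lgalvin} holds for infinite subsets of $\o$: by Ramsey's theorem each image can be made a chain or an antichain, and then we take a pseudointersection. So the proof of (b) also shows that $(P(\o)/\Fin)^+$ collapses $\o_2$ over $W$. Hence ${\mathfrak h}=\o_1$ in $W$.
\kdok

\end{document}
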